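\documentclass[11pt,reqno]{amsproc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\I}{\mathcal I}
\newcommand{\LL}{\mathcal L}
\newcommand{\cc}{\Subset}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\Lev}{Lev}
\DeclareMathOperator{\rate}{rate}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

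\begin{document}

\title[Optimal eigenvalue estimates for transfer operators]{Optimal eigenvalue estimates for transfer operators acting on spaces of holomorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be any open set in $\C^d$, and let $U$ be a relatively compact open subset. For transfer operators on $A^2(\Omega)$ whose maps send $\Omega$ compactly into $U$, we find the largest $a$ for which $|\lambda_n|\le A\exp(-an^{1/d})$ always holds, and give a formula for $A$. The optimal $a$ is expressed by a Monge--Amp\`ere capacity. Whenever it is finite, we determine exactly which sequences occur as eigenvalue sequences.
\end{abstract}

\maketitle

\section{Introduction}

Transfer operators with holomorphic data go back to Ruelle \cite{Ru}, who used their Fredholm determinants to continue the zeta functions of real analytic expanding maps. They have the form
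\begin{equation}\label{defL}
(\LL f)(z)=\sum_{i\in\I}w_i(z)f(\phi_i(z))\,.
\end{equation}
Their eigenvalues govern the decay of correlations, and a priori bounds on these eigenvalues are needed to make numerical work with the determinant rigorous.

A general framework for such bounds is due to Bandtlow and Jenkinson \cite{BJ}. Let $\Omega\subset\C^d$ be a non-empty open set and $\I$ a finite or countable set. A \emph{holomorphic map-weight system} on $\Omega$, or simply a \emph{system}, consists of holomorphic maps $\phi_i:\Omega\to\Omega$ with $\bigcup_i\phi_i(\Omega)$ relatively compact in $\Omega$, and holomorphic functions $w_i$ with $\sum_i|w_i|\in L^2(\Omega)$. The operator \eqref{defL} is then compact on Bergman space $A^2(\Omega)$. The main theorem of \cite{BJ} states that
\begin{equation}\label{bound}
|\lambda_n(\LL)|\le A\exp(-an^{1/d})\quad\text{for all }n\in\N\,,
\end{equation}
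with constants $a,A>0$ computed from a covering by circled sets. The power $1/d$ cannot be raised, by an example of Fried \cite{Fr}. Here we determine the best value of $a$, and more generally all possible eigenvalue sequences.

The answer depends on where the maps take their values. Given an open set $U\cc\Omega$, we say that a system has \emph{range in $U$} if $\bigcup_i\phi_i(\Omega)\cc U$. Let $\widehat\Omega$ be the envelope of holomorphy of $\Omega$. Let $\capa(U,\widehat\Omega)$ be the Bedford--Taylor relative capacity, normalised so that concentric balls of radii $r<R$ give $(\log R/r)^{-d}$, and put
\[
c(U,\Omega):=\left(\frac{d!}{\capa(U,\widehat\Omega)}\right)^{1/d},\qquad
a(U,\Omega):=\frac{d}{d+1}\,c(U,\Omega)\,.
\]
These numbers lie in $(0,\infty]$, and are finite if $\Omega$ is bounded. We shall prove the following.

\begin{mainthm}
Let $U\cc\Omega$ be non-empty open subsets of $\C^d$ with $a(U,\Omega)<\infty$.
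\begin{itemize}
\item[(i)] Every system on $\Omega$ with range in $U$ satisfies \eqref{bound} with $a=a(U,\Omega)$ and with $A$ given by \eqref{A} below. For each $a>a(U,\Omega)$, some such system violates \eqref{bound} for every $A$.
\item[(ii)] A sequence $\{x_n\}$ of complex numbers of non-increasing modulus is the eigenvalue sequence of such a system if and only if
\[
\limsup_{n\to\infty}\frac{\log|x_1x_2\cdots x_n|}{n^{1+1/d}}<-a(U,\Omega)\,.
\]
\item[(iii)] If $\Omega$ is strictly hyperconvex (for instance bounded and convex, or strictly pseudoconvex), then {\rm(i)} and {\rm(ii)} remain true when $\I$ is required to be finite.
\end{itemize}
If instead $a(U,\Omega)=\infty$, then for every system with range in $U$ and every $a>0$, the bound \eqref{bound} holds with a constant $A$ of the form \eqref{A}.
\end{mainthm}

This is proved as Theorems~\ref{explicit}, \ref{characterisation} and \ref{finite}. The systems constructed for (ii) and (iii) contain constant maps, so it is natural to ask whether the exponent is also sharp for expanding maps. Theorem~\ref{expanding} shows that it is attained by $z\mapsto z^2$ with a non-vanishing weight. It is also attained, up to a factor arbitrarily close to $1$, by linear expanding maps of the $d$-torus with positive weights.

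The closest earlier work concerns Kolmogorov's problem on the widths of classes of bounded holomorphic functions. For strictly hyperconvex domains their asymptotics were expressed through the relative capacity by Zakharyuta \cite{Za}, subject to a conjecture proved by Nivoche \cite{Ni} and Poletsky \cite{Po}. Bandtlow and Nivoche \cite{BN} gave a second proof, and Li, Queff\'elec and Rodr\'\i guez-Piazza \cite{LQR} applied the result to composition operators. Recently Finski \cite{Fi} proved the corresponding upper bound for metric entropy on an arbitrary domain, in terms of capacity in $\widehat\Omega$. His lower bound matches it when $\widehat\Omega$ is strictly hyperconvex. Together with Weyl's inequality, these upper bounds lead to \eqref{bound} for all $a<a(U,\Omega)$ with an unspecified $A$, and that much of (i) should be regarded as known. For concentric balls, an explicit bound with this exponential rate is in \cite{BJ0}. Lower bounds such as those of \cite{Na,BNa} show that exponential decay occurs when $d=1$, without identifying the optimal $a$. The factor $d/(d+1)$ comes from Weyl's inequality. It is known to be necessary for general Hilbert space operators \cite{Ba}, but to our knowledge this was not known for transfer operators.

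The new results are thus an explicit inequality, valid for every $n$, which reaches the optimal exponent; a matching lower bound for singular values on every open set; and the description of all spectra. In \S\ref{upper} we bound products of singular values of restriction operators by means of a \emph{barrier}, a test function which replaces the relative covers of \cite{BJ}. In \S\ref{lower} we prove the lower bound, assuming neither boundedness nor any convexity of $\Omega$. In \S\ref{eigen} we deduce the eigenvalue bounds, and realise prescribed spectra by rank one perturbations of a weighted shift. In \S\ref{finitesection} such a shift is built from finitely many maps, and \S\ref{application} treats expanding maps.

\begin{notation}
We write $U\cc Y$ if the closure of $U$ is a compact subset of $Y$, and $\D$ for the open unit disc. Lebesgue measure $V$ is normalised to give the unit ball of $\C^d$ mass one, and $A^2(Y)$ is the space of holomorphic functions in $L^2(Y,dV)$. For $U\subset Y$, the \emph{canonical identification} $J_{Y,U}:A^2(Y)\to A^2(U)$ is the restriction map. The eigenvalues $\lambda_n(T)$ and singular values $s_n(T)$ of a compact operator are listed by non-increasing modulus, with algebraic multiplicity, and padded with zeros if necessary. Eigenvalues of equal modulus may be taken in any order. We abbreviate plurisubharmonic to psh.
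\end{notation}

\section{Preliminaries}

\subsection{Decay rates}

\begin{defn}
For a sequence $x=\{x_n\}$ of non-increasing modulus, put
\[
\rate(x):=\liminf_{n\to\infty}\frac{-\log|x_1\cdots x_n|}{n^{1+1/d}}\in[0,\infty]\,.
\]
For a compact operator $T$, put $\rate(T):=\rate(\{s_n(T)\})$.
\end{defn}

The inequalities of Weyl and Horn (see \cite[Chapter 1]{Si}) read
\begin{equation}\label{weyl}
\prod_{j=1}^n|\lambda_j(T)|\le\prod_{j=1}^ns_j(T)\,,\qquad
\prod_{j=1}^ns_j(ST)\le\prod_{j=1}^ns_j(S)s_j(T)\,.
\end{equation}
We use two facts from \cite[Theorem 4.7, Proposition 5.8]{BJ}. First, if $U\cc\Omega$ then
\begin{equation}\label{crude}
s_n(J_{\Omega,U})=O(\exp(-\eta n^{1/d}))\quad\text{for some }\eta>0\,.
\end{equation}
Secondly, the transfer operator of a system with range in $U$ factorises as
\begin{equation}\label{factor}
\LL=\widetilde\LL J_{\Omega,U}\,,\qquad
\|\widetilde\LL\|\le W:=\Big\|\sum_{i\in\I}|w_i|\dist(\phi_i(\Omega),\partial U)^{-d}\Big\|_{L^2(\Omega)}\,.
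\end{equation}

\subsection{Capacity}

Throughout, $X:=\widehat\Omega$ is the disjoint union of the envelopes of holomorphy of the components of $\Omega$ (see \cite[\S5.4]{Ho}). It is a Stein manifold containing $\Omega$, and every holomorphic function on $\Omega$ extends uniquely to it. If $\Omega$ is pseudoconvex then $X=\Omega$. The coordinate functions extend to a local biholomorphism $X\to\C^d$. Hence the measure $V$, small balls and ellipsoids, and mollification on relatively compact sets all make sense on $X$. We fix a smooth strictly psh exhaustion $\varrho$ of $X$, and set $X_j:=\{\varrho<j\}$.

For a bounded psh function $u$, let $\MA(u):=(\frac i\pi\partial\dbar u)^d$ be its Monge--Amp\`ere measure. If $u$ is $C^2$ then $\MA(u)=\det(\Lev u)\,dV$, where $\Lev u$ is the Hermitian form with matrix $(2\partial^2u/\partial z_j\partial\bar z_k)$. For open $U\cc X$, define
\[
\capa(U,X):=\sup\{\MA(u)(U):u\text{ psh on }X,\ -1\le u\le0\}\,.
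\]
This is finite, and it is the supremum of $\capa(U',X)$ over open $U'\cc U$.

We need the following properties of bounded psh functions $u,v$ on an open set $Y\subset X$ (see \cite{BT} and \cite[Chapters 3--5]{GZ}). All but the second are local, and the second follows from Stokes's theorem just as in $\C^d$.
\begin{itemize}
\item[(P1)] $\MA$ is weakly continuous along uniformly bounded decreasing sequences, and $\MA(u+v)\ge\MA(u)$.
\item[(P2)] If $\{u<v\}\cc Y$ then $\MA(v)(\{u<v\})\le\MA(u)(\{u<v\})$.
\item[(P3)] If $u\le v$ then $\MA(u)\le\MA(v)$ on the set $\{u=v\}$.
\item[(P4)] For each ball $B\cc Y$ there is a bounded psh function $u_B\ge u$ with $u_B=u$ outside $B$ and $\MA(u_B)=0$ in $B$.
\end{itemize}

The next lemma is the source of both the upper and the lower bounds.

\begin{lem}\label{envelope}
Let $U_1\cc U\cc X$ be open, and let $\gamma\in C_c^\infty(U)$ satisfy $-1\le\gamma\le0$, with $\gamma=-1$ on $U_1$. Let $u$ be the largest psh minorant of $\gamma$ on $X$. For $j$ so large that $U\cc X_j$, let $u_j$ be the largest psh minorant of $\gamma$ on $X_j$. These functions take values in $[-1,0]$, and:
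\begin{itemize}
\item[(i)] $u_j$ tends to $0$ at $\partial X_j$, and $\MA(u_j)(X_j)\to\MA(u)(X)$;
\item[(ii)] $\capa(U_1,X)\le\MA(u)(X)\le\capa(U,X)$;
\item[(iii)] on $E:=\{u=\gamma\}\cap\supp\gamma$ we have $\Lev\gamma\ge0$, and $\MA(u)\le1_E\det(\Lev\gamma)\,dV$ on $X$.
\end{itemize}
\end{lem}

\begin{proof}
The largest minorants exist because $\gamma$ is continuous and $-1$ is a minorant. We have $u_j\ge M(\varrho-j)$ for large $M$, so $u_j$ tends to $0$ at $\partial X_j$. The $u_j$ decrease to $u$.

Each point outside $E$ lies in a ball $B$ with $\sup_{\overline B}u\le\inf_B\gamma$. The maximum principle gives $u_B\le\gamma$, so $u_B=u$. Thus $\MA(u)$ is carried by $E$, and in the same way each $\MA(u_j)$ is carried by $\supp\gamma$. Now (i) follows from (P1), and the second inequality in (ii) from $E\subset U$.

If $v$ is psh on $X$ with $-1\le v\le0$, and $v':=(1-2\eps)v-\eps$ with $0<\eps<1/2$, then $U_1\subset\{u_j<v'\}\cc X_j$. By (P2), $(1-2\eps)^d\MA(v)(U_1)\le\MA(u_j)(X_j)$. This gives the first inequality in (ii).

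At a point of $E$, the function $\gamma$ inherits the sub-mean value inequality from $u$, so $\Lev\gamma\ge0$ there. Hence $\gamma+\eps|z|^2$ is psh near $E$. Apply (P3) to $u+\eps|z|^2\le\gamma+\eps|z|^2$, use $\MA(u)\le\MA(u+\eps|z|^2)$, and let $\eps\to0$ to obtain (iii).
\end{proof}

\section{Canonical identifications and barriers}\label{upper}

\begin{defn}
Let $U\cc Y$ be open subsets of $X$. A \emph{barrier} for $(Y,U)$ consists of a real function $u\in C^2(Y)$, a continuous family $\{H_z\}_{z\in Y}$ of positive definite Hermitian forms on $\C^d$, and a number $R>0$, such that
\begin{itemize}
\item[(a)] $u\le-1$ on $U$, and $D:=\{u<0\}\cc Y$;
\item[(b)] for each $z\in D$, the ellipsoid $\{z+y:H_z(y)<R\}$ lies in $Y$, and $\Lev u\le H_z$ on it.
\end{itemize}
We call $R$ the \emph{radius}, and $\kappa:=\int_D|u|\det H\,dV$ the \emph{mass}, of the barrier.
\end{defn}

\begin{rem}
Every $u$ satisfying (a) is part of a barrier, whose mass is found by a single integration. For example, suppose that $Y\subset\C^d$, that $u$ is psh, and that $\Lev u$ is $K$-Lipschitz in operator norm, with $K>0$. Then we may take $H=\Lev u+K\delta I$ and $R=K\delta^3$, for any $0<\delta\le\dist(D,\partial Y)$.
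\end{rem}

The proof of the next result combines a non-asymptotic form of Berman's local Morse inequality \cite{Be1} with the differentiation of Gram determinants used in \cite{BB}.

\begin{theorem}\label{barrier}
If $(Y,U)$ has a barrier of mass $\kappa$ and radius $R$, and $b:=(d!)^{1/d}/R$, then the singular values $s_j$ of $J_{Y,U}$ satisfy
\[
(s_1\cdots s_n)^{1/n}\le e^b\exp\left(-\frac d{d+1}\Big(\frac{d!\,n}{\kappa}\Big)^{1/d}\right)\quad\text{for all }n\in\N\,.
\]
\end{theorem}

\begin{proof}
For $t\ge0$ and $f\in A^2(Y)$, put $\|f\|_t^2:=\int_Y|f|^2e^{-2t\min(u,0)}\,dV$. Let $z\in D$ and $H_z(y)<R$. By (b), the function $\frac12H_z(\cdot)-u(z+\cdot)$ is psh on the ellipsoid. So the mean of $\min(u,0)$ over the circle $\{z+e^{i\theta}y\}$ is at most $u(z)+\frac12H_z(y)$. Since $\log|f|$ is psh, Jensen's inequality shows that the mean of $|f|^2e^{-2t\min(u,0)}$ over this circle is at least $|f(z)|^2e^{-2tu(z)}e^{-tH_z(y)}$. Integrating in $y$,
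\[
\|f\|_t^2\ge\frac{|f(z)|^2e^{-2tu(z)}}{\det H_z}\int_0^Re^{-ts}\,d(s^d)\,.
\]
The measures $1_{[0,R]}\,d(s^d)$ and $e^{-bs}\,d(s^d)$ on $[0,\infty)$ both have mass $R^d$. The first is the larger on $[0,R]$ and the smaller beyond. As $e^{-ts}$ is non-increasing, the integral above is at least $\int_0^\infty e^{-(t+b)s}\,d(s^d)=d!/(t+b)^d$. Therefore
\begin{equation}\label{pointwise}
|f(z)|^2e^{-2tu(z)}\le\frac{(t+b)^d}{d!}\det H_z\,\|f\|_t^2\qquad(z\in D)\,.
\end{equation}

We may assume $s_n>0$. Let $e_1,\dots,e_n$ be orthonormal singular vectors of $J_{Y,U}$ belonging to $s_1,\dots,s_n$, and let $\Gamma(t)$ be their Gram matrix for $\|\cdot\|_t$. Then $\Gamma(0)=I$, and $\Gamma(t)\ge e^{2t}\operatorname{diag}(s_j^2)$ by (a). If $f_1,\dots,f_n$ is a $\|\cdot\|_t$-orthonormal basis of their span, then $\sum_j|f_j(z)|^2$ is the maximum of $|f(z)|^2$ over unit vectors $f$ in the span. So \eqref{pointwise} gives
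\[
\frac{d}{dt}\log\det\Gamma(t)=2\int_D|u|\sum_j|f_j|^2e^{-2tu}\,dV\le\frac{2\kappa(t+b)^d}{d!}\,.
\]
Consequently
\[
nt+\log(s_1\cdots s_n)\le\frac{\kappa(t+b)^{d+1}}{(d+1)!}\qquad(t\ge0)\,.
\]
Put $\tau:=(d!\,n/\kappa)^{1/d}$. If $\tau\ge b$, the choice $t=\tau-b$ proves the theorem. If $\tau<b$, the asserted bound exceeds $1$, while $s_j\le1$.
\end{proof}

\begin{prop}\label{goodbarrier}
If $U_0\cc U\cc X$ and $\eps>0$, then for some $Y\cc X$ the pair $(Y,U_0)$ has a barrier of mass less than $\capa(U,X)+\eps$.
\end{prop}

\begin{proof}
Choose $U_0\cc U_1\cc U$. By Lemma~\ref{envelope} we can fix $j$ and $\eta\in(0,1)$ with $(1-\eta)^{-d}\MA(u_j)(X_j)<\capa(U,X)+\eps$. The closure $K$ of $\{u_j<-\eta\}$ is compact in $X_j$; choose an open set $Y$ with $K\subset Y\cc X_j$.

Let $v\ge u_j$ be a mollification of $u_j$ on $Y$, and put $u:=(v+\eta)/(1-\eta)$. Then $u\ge-1$ and $\{u<0\}\subset K$. If the mollification is fine enough then $u=-1$ on $U_0$ and, by (P1), $\MA(u)(K)<\capa(U,X)+\eps$. Take $H=\Lev u+\delta I$, with $\delta>0$ so small that the mass obeys the same strict inequality. Condition (b) holds for small $R$ by uniform continuity.
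\end{proof}

To pass from $Y$ to $\Omega$, let $C_Y$ bound the norm of the map $A^2(\Omega)\to A^2(Y)$ given by analytic continuation. If $Y\subset\Omega$, which is always so for pseudoconvex $\Omega$, we take $C_Y=1$. For any other $Y\cc X$, the open mapping theorem gives a compact $K\subset\Omega$ and a constant $C$ with $\sup_Y|f|\le C\sup_K|f|$ for all holomorphic $f$ on $X$. Applying this to powers of $f$ shows that $C=1$ will do, so we may take $C_Y=V(Y)^{1/2}\dist(K,\partial\Omega)^{-d}$. Since $s_n(J_{\Omega,U_0})\le C_Ys_n(J_{Y,U_0})$, we obtain the following Bergman space version of the upper bounds in \cite{BN,Fi}.

\begin{cor}\label{uppercor}
If $U_0\cc U\cc\Omega$ then $\rate(J_{\Omega,U_0})\ge a(U,\Omega)$.
\end{cor}

\section{Lower bounds for canonical identifications}\label{lower}

As in \cite{BN}, we count singular values by estimating a weighted Bergman kernel from below. As in \cite{Be2}, we do so on the set where an envelope touches its obstacle. Two difficulties arise on a general open set: the envelope need not be continuous, and no bounded strictly psh function need exist. The following lemma deals with the second. Its cut-off function is controlled by the curvature of a bounded weight, in the manner of Donnelly and Fefferman \cite{DF}.

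We use this form of H\"ormander's estimate \cite[Th\'eor\`eme 4.1]{De}. Let $\Phi$ be smooth and psh on a Stein open set $Y\subset X$. Let $\alpha$ be a smooth, compactly supported, $\dbar$-closed $(0,1)$-form on $Y$, with $i\bar\alpha\wedge\alpha\le P\,i\partial\dbar\Phi$ for a bounded measurable $P\ge0$. Then $\alpha=\dbar\xi$ for some $\xi$ with
\begin{equation}\label{hormander}
\int_Y|\xi|^2e^{-\Phi}\,dV\le\int_YPe^{-\Phi}\,dV\,.
\end{equation}

\begin{lem}\label{solve}
Let $B$ be a ball whose concentric double satisfies $2B\cc X$. Let $u\le v$ be bounded psh functions on $X$ which agree outside $B$, let $\eta>0$, and put $G:=\{v-u>3\eta\}$. There are a bounded psh function $\psi$ on $X$ and a constant $C$ with the following property. If $\Phi=\Phi_0+s\psi$, with $\Phi_0$ bounded and psh and $s\ge1$, then for each $f\in C_c^\infty(B)$ there is a holomorphic function $F$ on $X$ with
\[
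\int_X|F-f|^2e^{-\Phi}\,dV\le C\int_X\big(s^{-1}|\dbar f|^2+1_{X\setminus G}|f|^2\big)e^{-\Phi}\,dV\,.
\]
\end{lem}

\begin{proof}
Choose a strictly psh quadratic polynomial $\beta$ with $-\eta\le\beta\le0$ on $2B$, and put $q:=v+\beta-u$ there. Then $q\le0$ outside $B$, and $q>2\eta$ on $G$. Let $\theta$ be a smooth convex function vanishing on $(-\infty,0]$, with $\theta'\le1$ everywhere and $\theta''>0$ on $(0,3\eta)$. Put $\psi:=u+\theta(q)$ on $2B$, and $\psi:=u$ elsewhere. This is psh, since $(x,y)\mapsto x+\theta(y-x)$ is convex and non-decreasing in each variable. Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,\eta]$ and to $1$ on $[2\eta,\infty)$.

Suppose first that $u,v,\Phi_0$ are smooth. On $2B$ we have
\[
i\partial\dbar\psi\ge\theta'(q)\,i\partial\dbar\beta+\theta''(q)\,i\partial q\wedge\dbar q\,.
\]
So \eqref{hormander} applies to $\alpha:=\dbar(\chi(q)f)=\chi(q)\dbar f+f\chi'(q)\dbar q$, with
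\[
P=C's^{-1}\big(|\dbar f|^2+1_{\{q\le2\eta\}}|f|^2\big)\,,
\]
where $C'$ depends only on $\beta,\theta,\chi$. The function $F:=\chi(q)f-\xi$ is holomorphic, and $|F-f|\le1_{\{q\le2\eta\}}|f|+|\xi|$. This proves the estimate, with $\{q\le2\eta\}$ in place of $X\setminus G$.

In general, apply this argument on $X_j$ to mollifications of $u,v,\Phi_0$ whose radii tend to $0$ as $j\to\infty$. The corresponding functions $q_j$ and $\Phi_j$ converge pointwise and boundedly to $q$ and $\Phi$, and $\limsup_j1_{\{q_j\le2\eta\}}\le1_{X\setminus G}$. The resulting holomorphic functions $F_j$ form a normal family. By Fatou's lemma, any limit $F$ satisfies the required estimate.
\end{proof}

The discontinuity of the envelope is handled by two known results.
\begin{itemize}
\item[(T)] If the distributional Laplacian of $g\in L^1_{\rm loc}$ is a measure, then $g$ has an $L^1$ Taylor expansion of order two at almost every point $p$. That is, for some polynomial $T$ of degree at most two, the mean of $|g-T|$ over the ball $B(p,r)$ is $o(r^2)$ \cite[\S4]{ABC}.
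\item[(E)] If psh functions $g_t$ converge in $L^1_{\rm loc}$ to a smooth function $g$, then $e^{-2g_t}\to e^{-2g}$ in $L^1_{\rm loc}$ \cite[Theorem 0.2]{DK}.
\end{itemize}

\begin{theorem}\label{lowerthm}
For all non-empty open sets $U\cc\Omega\subset\C^d$,
\[
\liminf_{n\to\infty}n^{-1/d}\log s_n(J_{\Omega,U})\ge-c(U,\Omega)\,.
\]
In particular $\rate(J_{\Omega,U})\le a(U,\Omega)$.
\end{theorem}

\begin{proof}
\emph{Step 1: the weight.} Fix $U_1\cc U$ and $\eps>0$, and take $\gamma,u,E$ from Lemma~\ref{envelope}. Cover $E$ by finitely many balls $B_i$ with $2B_i\cc X$. By (P3) and (P4), $\MA(u)$ gives no mass to $B_i\cap\{u_{B_i}=u\}$. Hence for small $\eta>0$ the union $G$ of the sets $G_i:=\{u_{B_i}-u>3\eta\}$ satisfies
\begin{equation}\label{massG}
\int_{E\cap G}\det(\Lev\gamma)\,dV\ge\MA(u)(G)\ge\capa(U_1,X)-\eps\,.
\end{equation}
Let $\psi_i$ be given by Lemma~\ref{solve} for the pair $u\le u_{B_i}$. After subtracting constants we may assume $\psi_i\le0$. Put $g:=u+\delta\sum_i\psi_i$, with $\delta>0$ so small that $-1-\eps\le g\le0$. Define
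\begin{gather*}
\|f\|_t^2:=\int_X|f|^2e^{-2tg}\,dV\,,\\
K_t(p):=\sup\{|F(p)|^2e^{-2tg(p)}:F\in A^2(X),\ \|F\|_t\le1\}\,.
\end{gather*}

\emph{Step 2: peak functions.} We claim that
\begin{equation}\label{kernel}
\liminf_{t\to\infty}t^{-d}K_t(p)\ge\frac{\det\Lev\gamma(p)}{d!}\quad\text{for almost every }p\in E\cap G\,.
\end{equation}
We may assume that $\Lev\gamma(p)>0$, that $p$ lies in $E\cap G_i$ for some $i$ and is a density point of this set, and that (T) holds at $p$ for $u$ and for all the $\psi_k$. Since $u=\gamma$ on $E$, the Taylor polynomials of $u$ and $\gamma$ at $p$ coincide. Those of the $\psi_k$ have non-negative Levi forms. So the Taylor polynomial of $g$ has the form $\re h(z)+\frac12Q(z-p)$, where $h$ is a holomorphic polynomial and $Q\ge\Lev\gamma(p)$ is a Hermitian form. In other words, the psh functions
\[
g_t(y):=t\,(g-\re h)(p+y/\sqrt t)
\]
converge to $\frac12Q$ in $L^1_{\rm loc}(\C^d)$. It follows that $g_t\le C_0$ on the unit ball for large $t$, and by (E) that $e^{-2g_t}\to e^{-Q}$ in $L^1_{\rm loc}$. Also $g(p)=\re h(p)$, since $g(p)$ is the limit of the means of $g$ over small balls.

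Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $R\ge1$ and large $t$, the function $f(z):=\chi(\sqrt t\,|z-p|/R)\,e^{th(z)}$ is supported in $B_i$, and
\[
\limsup_{t\to\infty}t^d\|f\|_t^2\le\int_{\C^d}e^{-Q}\,dV=\frac{d!}{\det Q}\,.
\]
Apply Lemma~\ref{solve} with $\Phi=2tg$ and $s=2t\delta$. In the variable $y$, the part of $\{|y|\le2R\}$ outside $G_i$ has measure tending to $0$, so it contributes nothing in the limit. We obtain holomorphic functions $F$ with
\[
\limsup_{t\to\infty}t^d\|F-f\|_t^2\le C\int_{|y|\ge R}e^{-Q}\,dV\,,
\]
where $C$ is independent of $R$. The mean value inequality on $\{|y|<1\}$ gives
\[
|F(p)e^{-th(p)}-1|^2\le e^{2C_0}t^d\|F-f\|_t^2\,.
\]
Using $F/\|F\|_t$ in the definition of $K_t(p)$, and letting first $t$ and then $R$ tend to infinity, we arrive at \eqref{kernel}.

\emph{Step 3: counting.} Write $s_n:=s_n(J_{\Omega,U})$ and $N(t):=\#\{n:s_n\ge e^{-t}\}$. Let $J_t$ be the restriction map from $A^2(X)$ to $A^2(U)$, both spaces carrying the weight $e^{-2tg}$. Then $\int_UK_t\,dV=\sum_ns_n(J_t)^2$. Since $J_t$ factors through $J_{\Omega,U}$ and $-1-\eps\le g\le0$,
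\[
s_n(J_t)\le\min(1,e^{(1+\eps)t}s_n)\,.
\]
If $s_n<e^{-(1+2\eps)t}$ then $e^{(1+\eps)t}s_n\le s_n^{\eps/(1+2\eps)}$, and the latter sequence is square summable by \eqref{crude}. Thus
\[
\int_UK_t\,dV\le N((1+2\eps)t)+O(1)\,.
\]
Combine this with \eqref{massG}, \eqref{kernel} and Fatou's lemma. Letting $\eps\to0$ and $U_1$ increase to $U$, we find $\liminf_tt^{-d}N(t)\ge\capa(U,X)/d!$. So if $c'>c(U,\Omega)$ then $N(c'n^{1/d})\ge n$ for large $n$, as required.
\end{proof}

\begin{cor}\label{strict}
If $U_1\cc U\cc\Omega$ and $\capa(U,X)>0$, then $\capa(U_1,X)<\capa(U,X)$.
\end{cor}

\begin{proof}
Choose $U_1\cc U_2\cc U$. By Theorem~\ref{lowerthm}, Horn's inequality, Corollary~\ref{uppercor} and \eqref{crude},
\[
a(U_1,\Omega)\ge\rate(J_{\Omega,U_1})\ge\rate(J_{\Omega,U_2})+\rate(J_{U_2,U_1})>a(U,\Omega)\,.\qedhere
\]
\end{proof}

\begin{rem}
If $\capa(U,X)$ is the infimum of $\capa(U',X)$ over $U'\Supset U$, then
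\[
\lim_{n\to\infty}n^{-1/d}\log s_n(J_{\Omega,U})=-c(U,\Omega)\,.
\]
This is Kolmogorov's asymptotic formula for Bergman spaces, with no condition on $\Omega$. Indeed, Corollary~\ref{uppercor} gives $\rate(J_{\Omega,U})\ge a:=a(U,\Omega)$, which settles the case $a=\infty$. Otherwise, with $k=\lfloor(1-\eps)n\rfloor$, Theorem~\ref{lowerthm} yields
\[
(n-k)\log s_n\le\log(s_{k+1}\cdots s_n)\le-a(n^{1+1/d}-k^{1+1/d})+o(n^{1+1/d})\,,
\]
and it remains to let $\eps\to0$.
\end{rem}

\section{Eigenvalues of transfer operators}\label{eigen}

We begin with the explicit form of \eqref{bound}.

\begin{theorem}\label{explicit}
Let $\LL$ be the transfer operator of a system on $\Omega$ with range in $U\cc\Omega$, and let $W$ be as in \eqref{factor}. Suppose that $(Y,U)$ has a barrier of mass $\kappa$ and radius $R$, where $Y\subset\Omega$ or $Y\cc\widehat\Omega$. Then for all $n\in\N$,
\[
|\lambda_n(\LL)|\le|\lambda_1(\LL)\cdots\lambda_n(\LL)|^{1/n}\le A\exp\left(-\frac d{d+1}\Big(\frac{d!}{\kappa}\Big)^{1/d}n^{1/d}\right),
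\]
where
\begin{equation}\label{A}
A=C_Y\,W\exp\big((d!)^{1/d}/R\big)\,.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{factor}, $s_j(\LL)\le WC_Ys_j(J_{Y,U})$. Now apply Weyl's inequality and Theorem~\ref{barrier}.
\end{proof}

For matrices, Horn \cite{Horn} proved a converse to Weyl's inequalities. Our converse rests on an infinite version of the companion matrix.

\begin{lem}\label{companion}
Let $S$ be a trace class operator on a Hilbert space $Z$, with $\det(I-\zeta S)\equiv1$, and let $\ell$ be a bounded linear functional on $Z$. Suppose that $a\ge0$, and that $v_0,v_1,\ldots\in Z$ satisfy
\[
\ell(S^iv_k)=\delta_{ik}\quad(i,k\ge0)\,,\qquad\limsup_{k\to\infty}k^{-1-1/d}\log\|v_k\|\le a\,.
\]
Then every sequence $x$ with $\rate(x)>a$ is the eigenvalue sequence of $S+\ell(\cdot)w$ for some $w\in Z$.
\end{lem}

\begin{proof}
Since $\rate(x)>0$, we have $\sum_n|x_n|^\theta<\infty$ for all $\theta>0$. Write $\prod_n(1-x_n\zeta)=1+\sum_{k\ge1}\alpha_k\zeta^k$. For $0<\theta<1$,
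\[
|\alpha_k|\le\sum_{i_1<\dots<i_k}|x_{i_1}\cdots x_{i_k}|\le|x_1\cdots x_k|^{1-\theta}\prod_n(1+|x_n|^\theta)\,.
\]
Hence $\limsup_kk^{-1-1/d}\log|\alpha_k|<-a$, and the series $w:=-\sum_{k\ge0}\alpha_{k+1}v_k$ converges. For small $\zeta$,
\begin{align*}
\det\big(I-\zeta(S+\ell(\cdot)w)\big)&=1-\zeta\,\ell\big((I-\zeta S)^{-1}w\big)\\
&=1-\sum_{k\ge0}\zeta^{k+1}\ell(S^kw)=\prod_n(1-x_n\zeta)\,.
\end{align*}
Both ends are entire, and the zeros of the determinant are the reciprocals of the non-zero eigenvalues, with multiplicity \cite[Chapter 3]{Si}.
\end{proof}

To recognise the resulting operators as transfer operators, we use the duality argument of Brown, Shields and Zeller \cite{BSZ}.

\begin{lem}\label{points}
If $U_0\cc U\cc\Omega$ and $T:A^2(U_0)\to A^2(\Omega)$ is bounded, then $TJ_{\Omega,U_0}$ is the transfer operator of a system with range in $U$.
\end{lem}

\begin{proof}
Choose $U_0\cc U_1\cc U$ and a dense sequence $\{z_i\}$ in $U_1$. The space $A^\infty(U_1)$ of bounded holomorphic functions is weak-star closed in $L^\infty(U_1)$, so it is the dual of a quotient $Q$ of $L^1(U_1)$. By the mean value property, evaluation at $z_i$ is a unit vector of $Q$. The map $\ell^1\to Q$ defined by these vectors has adjoint $f\mapsto\{f(z_i)\}$. This adjoint is an isometry, so the map is surjective and open.

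Let $J_{U_1,U_0}=\sum_ks_k(\cdot,e_k)b_k$ be a Schmidt expansion. The $\bar e_k$ are bounded in $L^1(U_1)$. Hence $(f,e_k)=\sum_ic_{ki}f(z_i)$ for all $f\in A^\infty(U_1)$, with $\sup_k\sum_i|c_{ki}|<\infty$. Put $w_i:=\sum_ks_kc_{ki}Tb_k$. Then $\sum_i\|w_i\|<\infty$ by \eqref{crude}, and $TJ_{\Omega,U_0}f=\sum_iw_if(z_i)$ for $f\in A^2(\Omega)$. This is \eqref{defL} with $\phi_i\equiv z_i$.
\end{proof}

\begin{theorem}\label{characterisation}
Let $U\cc\Omega\subset\C^d$ be non-empty open sets. If $a(U,\Omega)<\infty$, the eigenvalue sequences of systems on $\Omega$ with range in $U$ are precisely the sequences $x$ with $\rate(x)>a(U,\Omega)$. All these systems satisfy \eqref{bound} with $a=a(U,\Omega)$ and with $A$ of the form \eqref{A}, and no larger $a$ serves for all of them. If $a(U,\Omega)=\infty$, then every $a>0$ serves.
\end{theorem}

\begin{proof}
A system with range in $U$ also has range in some $U_0$ with $U_0\cc U_1\cc U$. By Proposition~\ref{goodbarrier}, there are barriers for $U_0$ of mass less than $\capa(U_1,X)+\eps$. If $\capa(U,X)=0$, the mass can be made arbitrarily small. Otherwise, by Corollary~\ref{strict}, it can be made smaller than $\capa(U,X)$. Theorem~\ref{explicit}, applied to $U_0$, now gives all the asserted upper bounds.

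Conversely, let $\rate(x)>a(U,\Omega)$, and choose $U_0\cc U$ with $a(U_0,\Omega)<\rate(x)$. Write $J:=J_{\Omega,U_0}=\sum_{k\ge1}s_k(\cdot,e_k)b_k$. By Theorem~\ref{lowerthm} all the $s_k$ are positive. Define
\[
Sf:=\sum_{k\ge1}(Jf,b_{k+1})e_k\,,\qquad\ell(f):=s_1^{-1}(Jf,b_1)\,,\qquad v_k:=\frac{e_{k+1}}{s_2\cdots s_{k+1}}\,,
\]
with $v_0=e_1$. Then $S$ is trace class with $\|S^k\|\le s_2\cdots s_{k+1}$, so $\det(I-\zeta S)\equiv1$. Moreover $Sv_0=0$, $Sv_k=v_{k-1}$ and $\ell(v_k)=\delta_{0k}$. By Theorem~\ref{lowerthm}, Lemma~\ref{companion} applies with $a=a(U_0,\Omega)$. It yields an operator of the form $TJ$ with eigenvalue sequence $x$. By Lemma~\ref{points}, this is the transfer operator of a system with range in $U$.

Finally, let $a>a'>a(U,\Omega)$. Let $\Lambda$ be the piecewise linear function which agrees with $a't^{1+1/d}$ at $t=0$ and at the points $t=k!$, and put $x_n:=\exp(\Lambda(n-1)-\Lambda(n))$. By convexity, $x$ is non-increasing and $\rate(x)=a'$, so $x$ is the eigenvalue sequence of a system with range in $U$. Along $n=k!$ we have $-\log x_n\sim a'n^{1/d}$, so \eqref{bound} fails for every $A$.
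\end{proof}

\section{Systems with finitely many maps}\label{finitesection}

Recall that $\Omega$ is \emph{strictly hyperconvex} if $\Omega=\{\rho<0\}$, where $\rho$ is a continuous psh function on a bounded open set $\Omega'\subset\C^d$ with $\{\rho<s\}\cc\Omega'$ for all $s<1$. In this case $\widehat\Omega=\Omega$ and $a(U,\Omega)<\infty$.

We first construct a backward shift on the polydisc out of finitely many affine maps, and then transplant it to $\Omega$. Fix $m\in\N$ and $\beta,r\in(0,1)$ with $r(1+\beta)<1$. Let $\nabla_l$ be the forward difference quotient with step $\beta$ in the variable $z_l$, and put
\[
S_0f:=\nabla_d\big[f(z_d,0,\dots,0)\big]+\sum_{l=2}^dz_{l-1}\nabla_l\big[f(z_{l-1},0,\dots,0,z_l,\dots,z_d)\big]\,,
\]
where the $l$-th summand contains $l-2$ zeros. On $Z:=A^2(\D^d)^m$ define
\[
S(g_1,\dots,g_m):=\big(g_2(r\,\cdot),\dots,g_m(r\,\cdot),S_0[g_1(r\,\cdot)]\big)\,,\qquad\ell(g):=g_1(0)\,.
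\]
Thus $S$ is a finite sum of compositions with affine maps of $\D^d$ into $r(1+\beta)\D^d$, with matrix-valued polynomial weights.

\begin{lem}\label{model}
The pair $(S,\ell)$ satisfies the hypotheses of Lemma~\ref{companion} with
\[
a=\Big(\frac{d!}m\Big)^{1/d}\Big(\frac d{d+1}\log\frac1r+\log(1+\beta)\Big)\,.
\]
\end{lem}

\begin{proof}
Order the monomials $z^\alpha$ by degree, and within each degree by $\alpha_d$, then $\alpha_{d-1}$, and so on. For $n\ge1$ the predecessor of $z_1^n$ is $z_d^{n-1}$. For any other non-constant monomial, let $l\ge2$ be least with $\alpha_l>0$. Its predecessor is then
\[
z_{l-1}^{\alpha_1+1}z_l^{\alpha_l-1}z_{l+1}^{\alpha_{l+1}}\cdots z_d^{\alpha_d}\,.
\]
In both cases exactly one term of $S_0z^\alpha$ is non-zero. It equals a positive integer multiple of the predecessor plus terms of lower degree, and its coefficients are non-negative with sum at most $\beta^{-1}(1+\beta)^{|\alpha|}$. Also $S_01=0$.

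Number the monomials from $0$. For $i\ge0$ and $1\le s\le m$, let $E_{mi+s-1}\in Z$ be the vector with the $i$-th monomial in position $s$ and zeros elsewhere. These form an orthogonal basis, and the degree $n_k$ of $E_k$ satisfies $n_k\sim(d!\,k/m)^{1/d}$. We have $SE_0=0$ and, for $k\ge1$,
\[
SE_k=r^{n_k}\sum_{i<k}t_{ik}E_i\,,\qquad t_{k-1,k}\ge1\,,\qquad\sum_i|t_{ik}|\le\beta^{-1}(1+\beta)^{n_k}\,.
\]
So $S$ is strictly triangular. It is trace class by \eqref{crude} and \eqref{factor}, whence $\det(I-\zeta S)\equiv1$. Put $v_0:=E_0$, and let $v_k$ be the unique vector in the span of $E_1,\dots,E_k$ with $Sv_k=v_{k-1}$. Then $\ell(S^iv_k)=\delta_{ik}$.

Fix $k$, put $M:=\beta^{-1}(1+\beta)^{n_k}$, and define $\|\sum_ix_iE_i\|_*:=\sum_i|x_i|(2M)^i$. If $g=\sum_{i=1}^jx_iE_i$ with $j\le k$, then
\[
\|Sg\|_*\ge\sum_{i=1}^j|x_i|r^{n_i}\big((2M)^{i-1}-M(2M)^{i-2}\big)\ge\frac{r^{n_j}}{4M}\|g\|_*\,.
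\]
Applying this to $v_1,\dots,v_k$ gives $\|v_k\|_*\le(4M)^kr^{-(n_1+\dots+n_k)}$. Since $\|v_k\|_Z\le V(\D^d)^{1/2}\|v_k\|_*$, the growth bound follows.
\end{proof}

The transplantation requires a bounded map with as many inverse branches as the capacity allows. We obtain it from psh functions with logarithmic poles, in the spirit of \cite{Ni,Po}.

\begin{prop}\label{sheets}
Let $\Omega$ be strictly hyperconvex, $U\cc\Omega$, and $0<\kappa<\capa(U,\Omega)$. There exist $m\in\N$ and $\tau>0$ with $m>\kappa\tau^d$, holomorphic maps
\[
F:\Omega\to\tfrac12\D^d\,,\qquad\sigma_1,\dots,\sigma_m:e^{-\tau}\D^d\to U\,,\qquad F\circ\sigma_i=\mathrm{id}\,,
\]
and a linear form $\nu$ on $\C^d$ such that $\nu(\sigma_1(\zeta)),\dots,\nu(\sigma_m(\zeta))$ are distinct for each $\zeta$.
\end{prop}

\begin{proof}
\emph{Step 1: a smooth weight.} Let $v$ be psh on $\Omega$, with $-1\le v\le0$ and $\MA(v)(U)>\kappa$. Choose $M$ with $M\rho<-2$ on $U$. For small $\eta>0$, the function $\max(v-\eta,M\rho)$ equals $v-\eta$ on $U$, and extends by $M\rho$ to a psh function on $\Omega'$. On $\{\rho<2\eta\}$ it takes values in $[-1-\eta,2M\eta]$. Mollify it, add $\eta|z|^2$, and rescale its range. If $\eta$ is small and the mollification is fine, we obtain a smooth strictly psh function $u$ on the bounded pseudoconvex set $\Omega'':=\{\rho<\eta\}\Supset\Omega$, with $-1\le u\le0$ and $\MA(u)(U)>\kappa$.

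\emph{Step 2: poles.} Fix $\eps\in(0,1/3)$, and then $\theta>0$, such that
\[
\frac{(1-\eps)^{2d}}{(1+\eps)^d}\MA(u)(U)>(1+2\eps)^d\kappa\,,\qquad8e^2\sqrt d\,\theta^\eps<1\,.
\]
Each point of $U$ is the origin of affine coordinates $x$ in which $u=\re h+\frac12|x|^2+o(|x|^2)$, with $h$ a holomorphic polynomial. For all small $r$, the ellipsoid $\{|x|\le r\}$ lies in $U$, and on it
\[
(1-\eps)I\le\Lev_xu\le(1+\eps)I\,,\qquad0\le u-\re h\le r^2\,.
\]
Its $\MA(u)$-measure is then at most $(1+\eps)^dr^{2d}$. We also require $(\theta/2e)^{r^2}\ge e^{-\eps}$. These ellipsoids have bounded eccentricity. By Vitali's theorem we can therefore choose finitely many disjoint ones $B_j$, with data $h_j,r_j$, such that the numbers $\mu_j:=(1-\eps)r_j^2$ satisfy
\begin{equation}\label{count}
\sum_j((1-\eps)\mu_j)^d>(1+2\eps)^d\kappa\,.
\end{equation}
On $B_j$ write $y:=x/r_j$ and put
\[
g:=u+\mu_j\big(\log|y|+\tfrac12(1-|y|^2)\big)\,;
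\]
elsewhere put $g:=u$. The added term is non-positive, vanishes with its gradient on $\partial B_j$, and has Levi form at least $-(1-\eps)I$ in the coordinates $x$. So $g\le0$ is psh on $\Omega''$, and
\begin{equation}\label{pole}
0\le g-\re h_j-\mu_j\log|y|\le2\mu_j\quad\text{on }B_j\,.
\end{equation}

\emph{Step 3: the map.} Let $t$ be large; constants below do not depend on $t$. Put $k_j:=\lceil(1-\eps)\mu_jt\rceil$. Let $\chi:[0,1]\to[0,1]$ be smooth, equal to $1$ on $[0,\frac12]$ and to $0$ near $1$. For $1\le l\le d$, define
\[
f_l:=\chi(|y|)\,e^{th_j}2^{-\mu_jt}\big(y_l^{k_j}-\theta^{k_j}\big)\quad\text{on }B_j\,,
\]
and $f_l:=0$ elsewhere. Then $|f_l|\le2$, and $|\dbar f_l|e^{-tg}\le C$ by \eqref{pole}. On a bounded pseudoconvex set, the $\dbar$-equation can be solved in $L^2(e^{-\Phi})$ with a constant independent of the psh weight $\Phi$ \cite[Theorem 4.4.2]{Ho}. So there are holomorphic functions $G_l$ on $\Omega''$ with
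\[
\int_{\Omega''}|G_l-f_l|^2e^{-2tg}\,dV\le C\,.
\]
In particular $|G_l|<C_1$ on $\Omega$. We set $F:=(G_1,\dots,G_d)/(2C_1)$.

The function $G_l-f_l$ is holomorphic on the part of $B_j$ where $|y|<4\sqrt d\,\theta$. By \eqref{pole} and the mean value inequality,
\[
|G_l-f_l|\le C|e^{th_j}|\,(4e^2\sqrt d\,\theta)^{\mu_jt}\quad\text{for }|y|\le2\sqrt d\,\theta\,.
\]
Put $\Theta_j:=e^{th_j}2^{-\mu_jt}\theta^{k_j}$. By the choice of $\theta$, the quotient $(G_l-f_l)/\Theta_j$ is exponentially small in $t$ on this last set. By the choice of $r_j$, we have $|\Theta_j|\ge e^{-(1+\eps)t}$ on $B_j$.

\emph{Step 4: the branches.} Put $\tau:=(1+2\eps)t$. For each $j$ and each $d$-tuple $\omega$ of $k_j$-th roots of unity, substitute $y_l=\theta\omega_l(1+\xi_l)^{1/k_j}$ with $\xi\in\frac12\D^d$. The equation $F=\zeta$ becomes
\[
\xi_l=\frac{f_l-G_l+2C_1\zeta_l}{\Theta_j}\qquad(1\le l\le d)\,.
\]
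The right side is holomorphic in $(\xi,\zeta)\in\frac12\D^d\times e^{-\tau}\D^d$ and exponentially small there. By Cauchy's estimates it is a contraction of $\frac14\overline\D{}^d$ in $\xi$. Its fixed point is holomorphic in $\zeta$, and defines an inverse branch of $F$ whose values are exponentially close to the point $y=\theta\omega$ of $B_j$. There are $m:=\sum_jk_j^d$ such points, and $m>\kappa\tau^d$ by \eqref{count}.

These points are at mutual distance at least $1/(Ct)$, and $m\le Ct^d$. For a unit vector $e$ and a uniformly random linear form $\nu$ of norm one, the event $|\nu(e)|<1/(m\sqrt d)$ has probability less than $m^{-2}$. So some $\nu$ separates all $m$ points by at least $1/(Ct^{d+1})$. For large $t$ it then separates the branches.
\end{proof}

\begin{theorem}\label{finite}
If $\Omega$ is strictly hyperconvex and $U\cc\Omega$, then every sequence $x$ with $\rate(x)>a(U,\Omega)$ is the eigenvalue sequence of a system on $\Omega$ with range in $U$, with finitely many maps and bounded weights.
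\end{theorem}

\begin{proof}
Apply Proposition~\ref{sheets} with $\kappa$ so close to $\capa(U,\Omega)$ that
\[
\frac d{d+1}\Big(\frac{d!}m\Big)^{1/d}\tau<\rate(x)\,.
\]
Take $r:=e^{-\tau}(1+\beta)^{-2}$ with $\beta$ small. By Lemmas~\ref{model} and \ref{companion}, some operator $\mathcal M=S+\ell(\cdot)w$ on $Z$ has eigenvalue sequence $x$. It is a finite sum $\mathcal Mg=\sum_kA_k\,(g\circ\psi_k)$, where the $A_k$ are matrices with entries in $A^2(\D^d)$, and $\psi_k(\D^d)\cc e^{-\tau}\D^d$. This formula also makes sense for $g$ holomorphic on $e^{-\tau}\D^d$ only.

The Vandermonde matrix $\Xi:=((\nu\circ\sigma_i)^{s-1})_{i,s=1}^m$ is invertible at every point of $e^{-\tau}\D^d$. For $g\in Z$ and $f\in A^2(\Omega)$, define
\[
Pg:=\sum_{s=1}^m\nu^{s-1}\,(g_s\circ F)\,,\qquad Qf:=\Xi^{-1}(f\circ\sigma_i)_{i=1}^m\,.
\]
Then $QPg$ is the restriction of $g$ to $e^{-\tau}\D^d$. Both $P:Z\to A^2(\Omega)$ and $\mathcal MQ:A^2(\Omega)\to Z$ are bounded. Their product $\LL:=P\mathcal MQ$ is a transfer operator with maps $\sigma_i\circ\psi_k\circ F$ and bounded weights. It has the same non-zero eigenvalues, with multiplicity, as $\mathcal MQP=\mathcal M$.
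\end{proof}

\begin{rem}
(i) For $\Omega=\D$ and $U=s\D$ no transplantation is needed. The possible eigenvalue sequences are those with $\limsup_n|x_1\cdots x_n|^{2/n^2}<s$, and each is realised by an operator with three maps,
\[
(\LL f)(z)=\beta^{-1}\big(f(rz+r\beta)-f(rz)\big)+w(z)f(0)\,.
\]

(ii) Some hypothesis on $\Omega$ is needed in Theorem~\ref{finite}. Let $\Omega\subset\C$ be the complement of the middle-third Cantor set. That set is not polar, so $a(U,\Omega)<\infty$. But it has zero length, so bounded holomorphic functions on $\Omega$ are constant, and every finite system has a transfer operator of finite rank.
\end{rem}

\section{An application: weighted expanding maps}\label{application}

The upper bounds of \S\ref{eigen} use only the factorisation $\LL=\widetilde\LL J_{\Omega,U}$, so they also apply when the inverse branches are multivalued. Let $T(z):=(z_1^m,\dots,z_d^m)$, an expanding map of the unit torus. Fix $h>0$, and consider two settings:
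\begin{itemize}
\item[(a)] $d=1$, $m=2$, and $\Omega=\{|z|<e^{2h}\}$;
\item[(b)] $d\ge1$, $m\ge3$ is odd, and $\Omega=\{z\in(\C\setminus\{0\})^d:\sum_l|\log|z_l||<mh\}$.
\end{itemize}
Put $U:=T^{-1}\Omega$. For $w$ bounded and holomorphic on $U$, define
\[
(\LL_wf)(z):=m^{-d}\sum_{Ty=z}w(y)f(y)\,,
\]
counting preimages with multiplicity. A change of variables shows that $\LL_w$ maps $A^2(U)$ to $A^2(\Omega)$ with norm $O(\sup_U|w|)$. We regard it as an operator on $A^2(\Omega)$.

The operator $J_{\Omega,U}$ is diagonal on monomials. Computing their norms shows that $n^{-1/d}\log s_n(J_{\Omega,U})$ tends to $-h$ in case (a), and to $-(m-1)h/2$ in case (b). The corresponding limits vary continuously when the size of $U$ is changed. So Corollary~\ref{uppercor} and Theorem~\ref{lowerthm} identify them with $-c(U,\Omega)$, and
\[
a(U,\Omega)=\frac h2\ \text{ in case (a)}\,,\qquad a(U,\Omega)=\frac d{d+1}\frac{(m-1)h}2\ \text{ in case (b)}\,.
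\]
By Weyl's inequality, $\limsup_nn^{-1/d}\log|\lambda_n(\LL_w)|\le-a(U,\Omega)$ for every $w$.

\begin{theorem}\label{expanding}
There is a holomorphic weight $w$ on $U$ with $\sup_U|w-1|<1$ such that, in case {\rm(a)},
\[
\limsup_{n\to\infty}n^{-1}\log|\lambda_n(\LL_w)|=-a(U,\Omega)\,,
\]
while in case {\rm(b)}, $w$ is positive on the unit torus and
\[
\limsup_{n\to\infty}n^{-1/d}\log|\lambda_n(\LL_w)|\ge-\frac m{m-1}\,a(U,\Omega)\,.
\]
\end{theorem}

The weight is chosen so that, at infinitely many scales, $\LL_w$ resembles a weighted digit shift. Similar matrices appear in the Walsh model of the open baker's map \cite{NZ}.

\begin{proof}
Let the set of digits be $\mathcal D:=\{0,1\}$ in case (a), and $\mathcal D:=\Z^d\cap[-m/2,m/2]^d$ in case (b). For $q\in\mathcal D$ put $\sigma(q):=h\max_l|q_l|=\log\sup_U|z^q|$, and let $\bar\sigma$ be the mean of $\sigma$ over $\mathcal D$. In case (a), $\bar\sigma=a(U,\Omega)$. In case (b), convexity shows that $\bar\sigma$ is at most the mean of $\sigma$ over the solid cube, which is
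\[
\frac d{d+1}\frac{mh}2=\frac m{m-1}\,a(U,\Omega)\,.
\]
So it suffices to make the upper limit at least $-\bar\sigma$.

Starting from $w_0:=1$, we define
\[
w_k:=w_{k-1}+\frac{t_k}{N_k}\sum_{q\in\mathcal D\setminus\{0\}}e^{-N_k\sigma(q)}z^{N_kq}\,,
\]
where $t_k\in[0,1]$, and the $N_k$ are increasing integers prime to $2m$ with $\sum_km^d/N_k<1$. The $w_k$ converge uniformly on $U$ to a weight $w$ with $\sup_U|w-1|<1$, which in case (b) is real on the torus. We claim that, given $w_{k-1}$ and any sufficiently large $N=N_k$, we can choose $t=t_k$ and $n\ge k$ so that
\begin{equation}\label{stage}
n^{-1/d}\log|\lambda_n(\LL_{w_k})|>-\bar\sigma-1/k\,.
\end{equation}
This suffices. Indeed $|\lambda_n|$ is norm continuous on compact operators, so each inequality \eqref{stage} persists for $w$ if the later $N_j$ are large enough.

Let $\Lambda:=\{0,\dots,N-1\}$ in case (a), and $\Lambda:=\Z^d\cap[-N/2,N/2]^d$ in case (b). This is a complete set of residues modulo $N$. The operator $\LL_{z^l}$ sends $z^j$ to $z^{(j+l)/m}$ if $j+l\in m\Z^d$, and to $0$ otherwise. Hence $\LL_{w_k}$ preserves the span of $\{z^j\}_{j\in\Lambda}$. Let $M$ be its restriction to this span, in which we take the monomials to be orthonormal.

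We first bound $\det M$ from below. For $j\in\Lambda$, let $q(j)$ be the unique digit with $j+Nq(j)\in m\Z^d$, and put $\pi(j):=(j+Nq(j))/m$. The map $\pi$ is division by $m$ modulo $N$, so it permutes $\Lambda$. If $q(j)=0$ then $Mz^j=z^{\pi(j)}$. Otherwise $Mz^j$ is an affine function of $t$, in which $t$ has coefficient $N^{-1}e^{-N\sigma(q(j))}z^{\pi(j)}$. The digits $q(j)$ are asymptotically equidistributed as $N\to\infty$. So $\det M$ is a polynomial in $t$ of degree at most $N^d$, whose leading coefficient has modulus $\exp(-(\bar\sigma+o(1))N^{d+1})$. A monic polynomial of degree $e$ has maximum modulus at least $4^{-e}$ on $[0,1]$. We can therefore choose $t$ with
\begin{equation}\label{detM}
\log|\det M|\ge-(\bar\sigma+o(1))N^{d+1}\,.
\end{equation}

Next we show that few eigenvalues are large. Write $M=\sum_{q\in\mathcal D}e^{-N\sigma(q)}M_q$, where $M_0$ is the restriction of $\LL_{w_{k-1}}$, and $M_q$ is that of $tN^{-1}\LL_{z^{Nq}}$ for $q\ne0$. Each $M_q$ has norm at most $2$. The range of a product $M_{q_1}\cdots M_{q_L}$ lies in the span of the monomials with exponents in a cube of side $m^{-L}N+O(1)$. So for fixed $L$, the product has rank at most $(m^{-Ld}+o(1))N^d$.

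Let $\delta>0$ be small. By the law of large numbers we can fix $L$ so that fewer than $\delta^2m^{Ld}$ of the words $(q_1,\dots,q_L)$ have $\sum_i\sigma(q_i)<L(\bar\sigma-\delta^2)$. For large $N$, these words contribute to $M^L$ an operator of rank less than $\delta^2N^d-1$. Thus $s_j(M^L)\le(2m^d)^L$ for all $j$, and
\[
s_j(M^L)\le(2m^d)^Le^{-NL(\bar\sigma-\delta^2)}\quad\text{for }j\ge\delta^2N^d\,.
\]
With $n:=\lfloor(1-\delta)N^d\rfloor$, Weyl's inequality for $M^L$ gives
\[
\log|\lambda_1(M)\cdots\lambda_n(M)|\le-\big((\bar\sigma-\delta^2)(1-\delta-\delta^2)+o(1)\big)N^{d+1}\,.
\]
Subtracting this from \eqref{detM},
\[
(N^d-n)\log|\lambda_n(M)|\ge\sum_{j=n+1}^{N^d}\log|\lambda_j(M)|\ge-\big(\bar\sigma\delta+(\bar\sigma+1)\delta^2+o(1)\big)N^{d+1}\,.
\]
Hence $n^{-1/d}\log|\lambda_n(M)|\ge-\bar\sigma-O(\delta)$ for large $N$. Since $|\lambda_n(\LL_{w_k})|\ge|\lambda_n(M)|$, a small enough $\delta$ yields \eqref{stage}.
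\end{proof}

\begin{rem}
In case (b) with $m$ fixed, Theorem~\ref{expanding} places the best exponent valid for all positive weights between $a(U,\Omega)$ and $\frac m{m-1}a(U,\Omega)$. We have not determined its exact value.
\end{rem}

\end{document}
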